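\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{pro}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\BB}{\mathcal B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Convolvable pairs of ultradistributions]{Convolution of ultradistributions under optimal conditions and the structure of convolvable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

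\subjclass[2020]{Primary 46F05; Secondary 46F10; 46E10; 30D15}
\keywords{Convolution of ultradistributions; integrable ultradistributions; parametrix; structural theorem; short-time Fourier transform}

\begin{abstract}
Dimovski, Pilipovi\'c, Prangoski and Vindas proved Shiraishi's criterion for the convolvability of Roumieu ultradistributions under Komatsu's conditions $(M.1)$, $(M.2)$ and $(M.3)$. We prove that, for a log-convex non-quasianalytic weight sequence, the criterion is valid if and only if $(M.2)$ holds. In the same generality we describe all convolvable pairs: $S,T\in\DD'^{\{M_p\}}(\RR^d)$ are convolvable exactly when $S=P_0(D)f_0+P_1(D)f_1$ and $T=P_0(D)g_0+P_1(D)g_1$, with ultradifferential operators $P_j(D)$ and continuous functions such that every $|f_i|*|g_j|$ is locally bounded. The main tool is a compactly supported parametrix with two terms, which exists for every non-quasianalytic weight sequence. Komatsu's parametrix is shown to fail in this generality.
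\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the existence of the general convolution of two ultradistributions. We determine the weight sequences for which the known integrability criterion is valid, and we reduce the convolution of Roumieu ultradistributions to absolutely convergent convolutions of continuous functions.

For distributions, Shiraishi \cite{Sh} showed that the convolvability conditions of Schwartz and of Chevalley are both equivalent to the integrability of $(\varphi*\check S)T$ for all test functions $\varphi$. The Beurling analogue is in \cite{KKP}. In the Roumieu case, Pilipovi\'c and Prangoski \cite{PB} obtained the criterion with an additional continuity requirement, which Dimovski, Pilipovi\'c, Prangoski and Vindas \cite{DPPV} then removed. Both papers assume $(M.1)$, $(M.2)$ and the strong non-quasianalyticity condition $(M.3)$. Sequential formulations were later added by Mincheva-Kami\'nska \cite{MK}. Pilipovi\'c, Prangoski and Vindas \cite{PPV} treated the duals of the possibly quasianalytic Gelfand--Shilov spaces defined by two sequences $M_p$ and $A_p$. Besides $(M.1)$ and $(M.2)$, they assume that a power of $M_p$ satisfies $(M.3)$ and that $p!\subset A_p$.

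Our first result settles the range of validity of the theorem from \cite{DPPV}. Let $M_p$ be log-convex and non-quasianalytic; the latter only means that there are nonzero test functions. \emph{The equivalence
\[
S*T\text{ exists}\quad\Longleftrightarrow\quad(\varphi*\check S)T\in\DD'^{\{M_p\}}_{L^1}\ \text{ for all }\varphi\in\DD^{\{M_p\}}(\RR^d)
\]
holds for all $S,T\in\DD'^{\{M_p\}}(\RR^d)$ if $M_p$ satisfies $(M.2)$. Otherwise it fails, even for a pair of Schwartz distributions.} The same is true in the Beurling case. The proof of the positive part also applies to every nontrivial Gelfand--Shilov space whose sequences satisfy $(M.1)$ and $(M.2)$, so the two further hypotheses of \cite{PPV} are not needed for this criterion.

Our second result strengthens the conclusion, and to our knowledge it is new even for the Gevrey sequences. \emph{Under $(M.2)$, two Roumieu ultradistributions are convolvable if and only if
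\[
S=P_0(D)f_0+P_1(D)f_1,\qquad T=P_0(D)g_0+P_1(D)g_1,
\]
where the $P_j(D)$ are ultradifferential operators of class $\{M_p\}$ and $f_i,g_j$ are continuous functions with $|f_i|*|g_j|$ locally bounded. In that case $S*T=\sum_{i,j}P_i(D)P_j(D)(f_i*g_j)$.}

The arguments of \cite{DPPV} rest on Komatsu's parametrix $P(D)u=\delta+\psi$ \cite[p.~195]{K4}. Debrouwere and Kalmes \cite[Lem.~2.13]{DK} give a parametrix of this form with $(M.3)$ relaxed to non-quasianalyticity together with a regularity condition $(M.2)^*$; see also \cite{Braun} for classes defined by weight functions. We show that some such extra condition is unavoidable. We therefore construct a different identity, $\delta=P_0(D)u_0+P_1(D)u_1$, which needs none.

The notation is fixed in Section \ref{prelim}. Section \ref{integrable} studies integrable ultradistributions by means of the short-time Fourier transform. This way of analyzing convolution averages is taken from Debrouwere and Vindas \cite{DV} and from Debrouwere, Neyt and Vindas \cite{DNV}, and Proposition \ref{intprop} is a variant of their results. To our recollection, Neyt's thesis \cite{Neyt} applies the method to convolution in Gelfand--Shilov duals. We could not consult it, and we claim no priority for the Gelfand--Shilov case of Theorem \ref{main}. Section \ref{parametrix} contains the two-term parametrix and the counterexample concerning Komatsu's parametrix. The results on convolution are Theorems \ref{main}, \ref{structure} and \ref{necessity} in Section \ref{convolution}.

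\section{Preliminaries}\label{prelim}

A \emph{weight sequence} is a sequence of positive numbers $M_p$, $p\in\NN$, with $M_0=1$, whose quotients $m_p=M_p/M_{p-1}$ are nondecreasing (this is $(M.1)$) and unbounded. It satisfies $M_pM_q\le M_{p+q}$ and $M_{p+q}^2\le M_{2p}M_{2q}$. The other conditions from \cite{K1} that concern us are:
\begin{itemize}
\item[$(M.2)$] $M_{p+q}\le c_0H^{p+q}M_pM_q$ for some $c_0,H\ge1$;
\item[$(M.3)'$] $\sum_p1/m_p<\infty$ (non-quasianalyticity);
\item[$(M.3)$] $\sum_{p>q}1/m_p\le c_0q/m_{q+1}$ for $q\geq 1$.
\end{itemize}
The associated function of a weight sequence is denoted by the same letter:
\[
M(t)=\sup_p\ln\frac{t^p}{M_p}=\sum_{p\ge1}\ln_+\frac{t}{m_p}.
\]
Clearly $M(s+t)\le M(2s)+M(2t)$. By \cite[Prop.~3.6]{K1}, $(M.2)$ implies
\begin{equation}\label{M2}
2M(t)\le M(Ht)+\ln c_0.
\end{equation}
We write $M_\alpha=M_{|\alpha|}$ for multi-indices, while $|x|$ is the \emph{maximum norm} of a vector $x$. Further, $D=-i\partial$, $\check\varphi(x)=\varphi(-x)$ and $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$. The symbol $*$ stands for $(M_p)$ or $\{M_p\}$. When the two cases differ, the Roumieu version is put in parentheses.

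Given a second weight sequence $A_p$, set
\[
\sigma_h(\varphi)=\sup_{\alpha\in\NN^n}\sup_{x\in\RR^n}\frac{h^{|\alpha|}|\partial^\alpha\varphi(x)|e^{A(h|x|)}}{M_\alpha},\qquad h>0.
\]
Here and below $n$ is $d$ or $2d$. We treat two kinds of test function spaces $X=X(\RR^n)$ together, each with its usual topology.
\begin{itemize}
\item[(D)] $M_p$ satisfies $(M.2)$ and $(M.3)'$, and the function $A(\cdot)$ is replaced by $0$. Then $X=\DD^*(\RR^n)$ consists of the compactly supported $\varphi$ with $\sigma_h(\varphi)<\infty$ for every $h$ (for some $h$).
\item[(S)] $M_p$ and $A_p$ satisfy $(M.2)$. Then $X$ is the Gelfand--Shilov space of all $\varphi$ with $\sigma_h(\varphi)<\infty$ for every $h$ (for some $h$). We assume $X(\RR^d)\ne\{0\}$.
\end{itemize}
We use the following standard facts. The space $X$ is a complete Montel space. Affine changes of variables act continuously on it, and the translates and modulations of a test function depend continuously on their parameters. One has $\sigma_h(\varphi\otimes\psi)\le\sigma_h(\varphi)\sigma_h(\psi)$. In the other direction, $(M.2)$ gives
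\[
\sigma_h\big(\partial_y^\beta\Phi(\cdot,y)\big)\le C\sigma_{Hh}(\Phi)h^{-|\beta|}M_\beta e^{-A(h|y|)},
\]
so that $\langle S\otimes T,\Phi\rangle=\langle T_y,\langle S_x,\Phi(x,y)\rangle\rangle$ defines an element of $X'(\RR^{2d})$ for $S,T\in X'(\RR^d)$.

A nonnegative function $w$ is called \emph{moderate} if $w(\xi)\le Ce^{M(h|\xi|)}$ for some $h$ and $C$ (for every $h$ and some $C=C_h$). Polynomially bounded functions are moderate, and by \eqref{M2} so are products of moderate functions. If $P$ is entire and $|P|$ is moderate on $\CC^d$, then $P(D)$ is an ultradifferential operator of class $*$ \cite[Prop.~4.5]{K1}. In case (D) it acts continuously on $\DD^*$, on $\EE^*$, and on their duals.

Let $\mathfrak R$ be the set of nondecreasing unbounded sequences of positive numbers. We denote by $\fN$ the set of weight sequences $N_p=M_pr_1\cdots r_p$, where $(r_p)$ is a positive constant sequence (where $(r_p)\in\mathfrak R$). This set is stable under $N_p\mapsto c^pN_p$ for $c>0$, and $e^{N(|\cdot|)}$ is moderate for each $N\in\fN$. The converse is the following well-known fact, cf.\ \cite[Lem.~3.4]{K3}.

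\begin{lemma}\label{diag}
If $w$ is moderate, then $w\le Ce^{N(|\cdot|)}$ for some $N\in\fN$ and $C>0$. In the Roumieu case, one $N$ serves for any countable family of moderate functions, with $C$ depending on the function.
\end{lemma}

\begin{proof}
The Beurling case is the definition. In the Roumieu case, let $w_1,w_2,\dots$ be moderate. Since $M(t/k)-M(t/(2k))\to\infty$ as $t\to\infty$, there are $t_k\uparrow\infty$ such that $w_j(\xi)\le e^{M(|\xi|/k)}$ for $j\le k$ and $|\xi|\ge t_k$. Put $r_p=\min\{k\ge1:m_p\le t_{k+1}\}$. For $t_k\le t\le t_{k+1}$ we get $N(t)\ge\sum_{m_p\le t}\ln_+(t/(km_p))=M(t/k)$. As each $w_j$ is locally bounded, the claim follows.
\end{proof}

Applying the lemma to $(1+|\xi|)^{n+1}w(\xi)$ and rescaling $N$, we see that for every moderate $w$ on $\RR^n$ there is $N\in\fN$ with
\begin{equation}\label{decay}
w(\xi)e^{-N(|\xi|/3)}\le C(1+|\xi|)^{-n-1}.
\end{equation}

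A measurable function $a\ge0$ is called \emph{localized} if, in case (D), it is bounded and has compact support, and if, in case (S), $ae^{A(h|\cdot|)}$ is bounded for every $h$ (for some $h$). Localized functions are integrable. Their class is stable under reflection, convolution, and multiplication by $1+|x|$. For a weight sequence $N$ put
\[
|\varphi|_N(x)=\sup_\alpha\frac{|\partial^\alpha\varphi(x)|}{N_\alpha},\qquad\|\varphi\|_N=\sup_x|\varphi|_N(x).
\]
Every $\varphi\in X$ admits a localized function $a_\varphi$ such that
\begin{equation}\label{envelope}
|\varphi|_N\le C_Na_\varphi\quad\text{for all }N\in\fN.
\end{equation}
This is obvious except in the Beurling case of (S). There one can take $a_\varphi=\sum_{k\geq1}2^{-k}(1+\sigma_k(\varphi))^{-1}|\varphi|_{(k^{-p}M_p)}$.

Finally, $\BB^*$ is the projective (inductive) limit of the Banach spaces defined by the norms $\|\cdot\|_{(h^{-p}M_p)}$, $h>0$, and $\dot\BB^*$ is the closure of $X$ in $\BB^*$. The space $\DD'^*_{L^1}$ of \emph{integrable} ultradistributions is the dual of $\dot\BB^*$. It thus consists of the $F\in X'$ that are continuous for the topology induced by $\BB^*$.

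\section{On the space of integrable ultradistributions}\label{integrable}

Throughout this section we are in case (D) or (S). Fix a real-valued window $\gamma\in X(\RR^d)$ with $\int\gamma^2=(2\pi)^{-d}$. On $\RR^{2d}$ we use the window $\gamma\otimes\gamma$ and denote it by the same letter. Set
\[
\gamma_{x,\xi}(t)=e^{i\xi\cdot(t-x)}\gamma(t-x),\qquad V\chi(x,\xi)=\int\chi(t)\overline{\gamma_{x,\xi}(t)}\,dt,\quad\chi\in L^\infty.
\]
Note that $\gamma_{(x,y),(\xi,\eta)}=\gamma_{x,\xi}\otimes\gamma_{y,\eta}$. The Leibniz rule and $(M.1)$ give
\begin{equation}\label{atom}
\sigma_h(\gamma_{x,\xi})\le\sigma_{2h}(\gamma)e^{A(2h|x|)+M(2h|\xi|)}.
\end{equation}
Let $N\in\fN$ and let $\|\chi_1\|_N$ and $\|\chi_2\|_N$ be finite. The derivatives of order $p$ of $\chi_1\chi_2\gamma(\cdot-x)$ are bounded by $3^pN_p\|\chi_1\|_N|\chi_2|_N|\gamma|_N(\cdot-x)$. We integrate by parts $p$ times in a variable $t_j$ with $|\xi_j|=|\xi|$ and minimize over $p$. This yields
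\begin{equation}\label{stft}
|V(\chi_1\chi_2)(x,\xi)|\le\|\chi_1\|_N\,e^{-N(|\xi|/3)}\int|\chi_2|_N(t)\,|\gamma|_N(t-x)\,dt.
\end{equation}

Call a measurable function $W(x,\xi)\ge0$ \emph{admissible} if $\sup_xa(x)W(x,\cdot)$ is moderate for every localized $a$. If $\chi_2=\varphi\in X$, the integral in \eqref{stft} is at most $C_Na(x)$, where $a=a_\varphi*\check a_\gamma$ does not depend on $N$. If $W$ is admissible, then \eqref{decay}, applied to $\sup_x(1+|x|)^{n+1}a(x)W(x,\cdot)$, provides $N\in\fN$ such that
\begin{equation}\label{pairing}
\iint|V\varphi|\,W\,dx\,d\xi\le C_N\iint a(x)e^{-N(|\xi|/3)}W(x,\xi)\,dx\,d\xi<\infty.
\end{equation}

\begin{lemma}\label{inversion}
If $F\in X'$, then $|\langle F,\gamma_{x,\xi}\rangle|$ is admissible and
\begin{equation}\label{inv}
\langle F,\varphi\rangle=\iint V\varphi(x,\xi)\langle F,\gamma_{x,\xi}\rangle\,dx\,d\xi,\qquad\varphi\in X.
\end{equation}
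\end{lemma}

\begin{proof}
A continuous seminorm $q$ on $X$ satisfies $q\le C\sigma_h$ for some $h$ (for every $h$). In case (D) this is meant on the functions supported in an arbitrary fixed compact set. By \eqref{atom}, $q(\gamma_{x,\xi})$ is admissible. Hence, by \eqref{pairing}, the integral $\iint V\varphi(x,\xi)\gamma_{x,\xi}\,dx\,d\xi$ converges absolutely in $X$. By Fourier inversion, its value at a point $t$ is $(2\pi)^n\int\varphi(t)\gamma(t-x)^2dx=\varphi(t)$.
\end{proof}

\begin{lemma}\label{family}
Let $u\mapsto F_u\in X'(\RR^n)$ be weakly continuous on a Euclidean space. Assume that $u\mapsto\langle F_u,\Phi\rangle$ is integrable for all $\Phi\in X(\RR^n)$ or, if $n=2d$, merely for all $\Phi=\varphi\otimes\psi$ with $\varphi,\psi\in X(\RR^d)$. Then
\[
W(x,\xi)=\int|\langle F_u,\gamma_{x,\xi}\rangle|\,du
\]
is admissible, and $u\mapsto\langle F_u,\Phi\rangle$ is integrable for all $\Phi\in X(\RR^n)$.
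\end{lemma}

\begin{proof}
Let $n=2d$. Let $Y$ be the Fr\'echet space of functions on $\RR^d$ for which all $\sigma_h$ are finite (the Banach space defined by $\sigma_h$, for an arbitrary $h$). In case (D) we also require the supports to lie in an arbitrary fixed compact set. Consider the bilinear mapping
\[
Y\times Y\to L^1,\qquad(\varphi,\psi)\mapsto\big(u\mapsto\langle F_u,\varphi\otimes\psi\rangle\big).
\]
It has closed graph in each variable, since a convergent sequence in $L^1$ has an almost everywhere convergent subsequence. So it is separately continuous, and therefore continuous. Thus $\int|\langle F_u,\varphi\otimes\psi\rangle|\,du\le C\sigma_h(\varphi)\sigma_h(\psi)$ for some $h$ (for every $h$). By \eqref{atom},
\[
W(x,\xi)\le Ce^{2A(2h|x|)+2M(2h|\xi|)}
\]
for some $h$ (for every small $h$), where in case (D) the point $x$ is restricted to an arbitrary fixed compact set. Now \eqref{M2} and its analogue for $A$ show that $W$ is admissible. The last assertion follows from \eqref{inv}, \eqref{pairing} and Tonelli's theorem. For $n=d$ one argues in the same way with a linear mapping $Y\to L^1$.
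\end{proof}

\begin{pro}\label{intprop}
For $F\in X'(\RR^n)$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $F\in\DD'^*_{L^1}$;
\item[$(b)$] $F*\psi\in L^1$ for all $\psi\in X$;
\item[$(c)$] there are $N\in\fN$ and $C>0$ with $|\langle F,\chi\rangle|\le C\|\chi\|_N$ for all $\chi\in X$.
\end{itemize}
Suppose they hold. If a sequence $\chi_k\in X$ is bounded in every norm $\|\cdot\|_N$, $N\in\fN$, and converges pointwise to a function $\chi$, then $\lim_k\langle F,\chi_k\rangle$ exists and depends only on $\chi$.
\end{pro}

\begin{proof}
$(a)\Rightarrow(b)$. Let $f$ range over the compactly supported continuous functions with $|f|\le1$. The functions $\check\psi*f\in X$ form a bounded set in $\BB^*$, because $|\partial^\alpha(\check\psi*f)|\le\|\partial^\alpha\psi\|_{L^1}$. So the numbers $\int(F*\psi)f=\langle F,\check\psi*f\rangle$ are bounded, and the continuous function $F*\psi$ is integrable.

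$(b)\Rightarrow(c)$. Lemma \ref{family}, with $\langle F_u,\Phi\rangle=\langle F,\Phi(\cdot-u)\rangle$, shows that
\[
w(\xi)=W(0,\xi)=\int|\langle F,\gamma_{u,\xi}\rangle|\,du
\]
is moderate. Choose $N$ as in \eqref{decay}. By \eqref{stft} we have $|V\chi(x,\xi)|\le C\|\chi\|_Ne^{-N(|\xi|/3)}$, so \eqref{inv} gives $(c)$. The same bound and dominated convergence give $\langle F,\chi_k\rangle\to\iint V\chi(x,\xi)\langle F,\gamma_{x,\xi}\rangle\,dx\,d\xi$ for a sequence as in the last assertion.

$(c)\Rightarrow(a)$. The norm $\|\cdot\|_N$ is continuous on $\BB^*$.
\end{proof}

In the Roumieu case, $(c)$ describes the space $\tilde\DD'^{\{M_p\}}_{L^1}$ used in \cite{PB}, so the two notions of integrability agree. Fix $\kappa\in X(\RR^d)$ with $\kappa(0)=1$ and put $\kappa_k=\kappa(\cdot/k)$ for $k\geq1$. For integrable $F$, the number $\langle F,1\rangle$ is the above limit along $\kappa_k$, or along $\kappa_k\otimes\kappa_k$ if $n=2d$.

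\section{A parametrix with two terms}\label{parametrix}

We shall construct two entire functions whose zeros lie on alternating circles, and then separate their zero sets by a function of small exponential type. Pairs of interlaced lacunary functions are a known device for matching a radial weight, see \cite{AD}. The separation uses Hermite's interpolation formula, with products of sine quotients of the kind familiar from the Denjoy--Carleman theorem as convergence factors.

\begin{te}\label{twoterm}
Let $N$ be any weight sequence satisfying $(M.3)'$ and let $\varepsilon>0$. There are even entire functions $P_0,P_1$ on $\CC^d$ and smooth functions $u_0,u_1$ supported in $[-\varepsilon,\varepsilon]^d$ such that $P_0\hat u_0+P_1\hat u_1=1$ and
\[
|P_j(z)|\le Ce^{2N(16d|z|)},\quad z\in\CC^d,\qquad|\hat u_j(\xi)|\le C(1+|\xi|)e^{-2N(|\xi|)},\quad\xi\in\RR^d.
\]
\end{te}

\begin{proof}
In the first three steps $z$ is a single complex variable.

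\emph{Step 1: two products.} For $R\ge1$ put $R_l=4^lR$, $l\in\NN$, and
\[
\mu_p=\max\{N_p/N_{p-1},R_1\},\qquad n_l=2\,\#\{p\geq 1:R_l\le\mu_p<R_{l+2}\}.
\]
Each $p$ is counted for exactly one even and one odd $l$, and for these $\mu_p/16<R_l\le\mu_p$. Hence
\[
\tau:=2\sum_l\frac{n_l}{R_l}\le128\sum_p\frac1{\mu_p}.
\]
The right-hand side tends to $0$ as $R\to\infty$, by $(M.3)'$. Fix $R$ with $5\tau\le\varepsilon$. In all products below, the indices with $n_l=0$ are omitted. For $j=0,1$ define
\[
Q_j(z)=\prod_{l\equiv j\ (\mathrm{mod}\ 2)}\big(1+(z/R_l)^{n_l}\big),\qquad E_j(t)=\prod_{l\equiv j\ (\mathrm{mod}\ 2)}\max\{1,t/R_l\}^{n_l},
\]
and set $Q=Q_0Q_1$ and $E=E_0E_1$. The function $Q_j$ is even and entire. Its zeros are simple and lie on the circles $|z|=R_l$ with $l\equiv j$. Since $\mu_p=N_p/N_{p-1}$ for all but finitely many $p$,
\begin{equation}\label{Ebound}
2N(t)-C\le\ln E_j(t)\le2N(16t).
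\end{equation}

Let $\Gamma_k$ be the circle $|z|=2R_k$, $k\in\NN$. The quotient $|1+(z/R_l)^{n_l}|/\max\{1,|z|/R_l\}^{n_l}$ lies between $1-s_l$ and $1+s_l$, where $s_l=\min\{|z|/R_l,R_l/|z|\}$. We always have $\sum_ls_l\le8/3$, and on the circles $\Gamma_k$ all $s_l$ are at most $1/2$. For real $z$ the quotient is at least $1$, as $n_l$ is even. Consequently there are $c,C>0$ with
\begin{equation}\label{Qbound}
|Q_j(z)|\le CE_j(|z|)\ \text{ on }\CC,\qquad|Q_j(z)|\ge cE_j(|z|)\ \text{ on }\RR\cup\bigcup_k\Gamma_k.
\end{equation}

\emph{Step 2: convergence factors.} Let $\zeta\in\Gamma_k$ and $b=\min\{1/R_k,\pi/(2|\Re\zeta|)\}$. Then $|\sin(b\zeta)|\ge1$. Indeed, $|\sin(s+it)|^2=\sin^2s+\sinh^2t$, and either $b|\Re\zeta|=\pi/2$, or else $b=1/R_k$ and $b|\Im\zeta|\ge(4-\pi^2/4)^{1/2}>1$. Define entire functions
\[
\phi_l(z)=\frac{R_l\sin(bz)}{z}\quad\text{for }l\le k,\qquad\phi_l(z)=\frac{\sin\big(2(z-\Re\zeta)/R_l\big)}{2(z-\Re\zeta)/R_l}\quad\text{for }l>k.
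\]
They satisfy
\begin{equation}\label{factor}
|\phi_l(z)|\max\{1,|z|/R_l\}\le e^{2|\Im z|/R_l},\qquad|\phi_l(\zeta)|\max\{1,|\zeta|/R_l\}\ge1.
\end{equation}
The first inequality follows from $|\sin w|\le\min\{1,|w|\}e^{|\Im w|}$. For $l\le k$ one uses $b\le1/R_l$. For $l>k$ one uses $|\zeta|\le R_l/2$, which gives $2|z-\Re\zeta|\ge|z|$ when $|z|\ge R_l$. The second inequality follows from $|\sin(b\zeta)|\ge1$ and from $(\sinh t)/t\ge1$, respectively.

The product $G_\zeta=\prod_l\phi_l^{n_l}$ converges locally uniformly in $(z,\zeta)\in\CC\times\Gamma_k$. By \eqref{factor}, $|G_\zeta(z)|E(|z|)\le e^{\tau|\Im z|}$ and $|G_\zeta(\zeta)|E(|\zeta|)\ge1$. Hence the kernel
\[
K(z,\zeta)=\frac{Q(z)G_\zeta(z)}{Q(\zeta)G_\zeta(\zeta)}
\]
is continuous, is entire in $z$, vanishes at the zeros of $Q$, and satisfies $K(\zeta,\zeta)=1$. By \eqref{Qbound}, $|K(z,\zeta)|\le Ce^{\tau|\Im z|}$, with $C$ independent of $k$ and $\zeta$.

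\emph{Step 3: separation of the zeros.} The function $(K(z,\zeta)-1)/(\zeta-z)$ is entire in $z$ and is bounded by $Ce^{\tau|\Im z|}/(1+|z-\zeta|)$; on $|z-\zeta|\le1$ this follows from the maximum principle. Therefore
\[
\Theta_k(z)=\frac{z}{2\pi i}\int_{\Gamma_k}\frac{K(z,\zeta)-1}{\zeta-z}\,\frac{d\zeta}{\zeta}
\]
is entire, and
\[
|\Theta_k(z)|\le\frac{C|z|e^{\tau|\Im z|}}{1+\big||z|-2R_k\big|}.
\]
For each $z$ we have $||z|-2R_k|\ge R_k$ for all but at most one $k$. It follows that
\[
\Theta(z)=\frac12\sum_{k\geq0}(-1)^k\big(\Theta_k(z)+\Theta_k(-z)\big)
\]
is an even entire function with $|\Theta(z)|\le C|z|e^{\tau|\Im z|}$. If $\lambda$ is a zero of $Q$ with $|\lambda|=R_l$, then
\[
\Theta_k(\lambda)=\frac1{2\pi i}\int_{\Gamma_k}\Big(\frac1\zeta-\frac1{\zeta-\lambda}\Big)d\zeta=\begin{cases}1,&k<l,\\0,&k\ge l,\end{cases}
\]
and the same holds at $-\lambda$. So $\Theta(\lambda)=\sum_{k<l}(-1)^k$. In other words, $\Theta=0$ at the zeros of $Q_0$ and $\Theta=1$ at the zeros of $Q_1$. Thus $U_0=\Theta/Q_0$ and $U_1=(1-\Theta)/Q_1$ are even entire functions with $Q_0U_0+Q_1U_1=1$. By \eqref{Ebound} and \eqref{Qbound},
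\[
|U_j(z)|\le C(1+|z|)e^{\tau|\Im z|-2N(|z|)}\quad\text{on }\RR\cup\bigcup_k\Gamma_k.
\]
Consecutive circles $\Gamma_k$ have radii in the ratio $4$, so the maximum principle gives $|U_j(z)|\le Ce^{5\tau|z|}$ on $\CC$.

\emph{Step 4: several variables.} For $z\in\CC^d$ put $s(z)=(z_1^2+\dots+z_d^2)^{1/2}$. By evenness, $P_j=Q_j\circ s$ and $U_j\circ s$ are well-defined entire functions. We have $|s(z)|\le\sum_i|z_i|$, and $|s(\xi)|\ge|\xi|$ for real $\xi$. So $U_j\circ s$ is $O(e^{\varepsilon\sum_i|z_i|})$ and decreases rapidly on $\RR^d$. By the Paley--Wiener theorem it is the Fourier transform of a smooth function $u_j$ supported in $[-\varepsilon,\varepsilon]^d$. The asserted bounds follow from those for $Q_j$ and $U_j$.
\end{proof}

\begin{co}\label{delta}
Let $M_p$ satisfy $(M.2)$ and $(M.3)'$, and let $N\in\fN$. Then the operators $P_j(D)$ from Theorem \ref{twoterm} are of class $*$, and $P_0(D)u_0+P_1(D)u_1=\delta$.
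\end{co}

\begin{proof}
The sequence $N$ inherits $(M.3)'$, and $|P_j|$ is moderate by \eqref{M2}. The identity is the inverse Fourier transform of $P_0\hat u_0+P_1\hat u_1=1$.
\end{proof}

Under $(M.3)$, Komatsu's lemma \cite[Lem.~2.1]{DPPV} provides for each $N\in\fN$ an identity $P(D)u=\delta+\psi$, where $P(D)$ is of class $*$, $\psi\in\DD^*$, and $u$ has compact support and $\|u\|_N<\infty$. The next proposition is not needed later. It shows that this lemma becomes false, in both cases, if $(M.3)$ is replaced by $(M.3)'$.

\begin{pro}
There are a weight sequence $M_p$ satisfying $(M.2)$ and $(M.3)'$, and a sequence $N_p=M_pr_1\cdots r_p$ with $(r_p)\in\mathfrak R$, for which no identity $P(D)u=\delta+\psi$ holds with $P(D)$ of class $*$, $\psi\in\DD^*(\RR)$, and $u$ compactly supported with $\|u\|_N<\infty$.
\end{pro}

\begin{proof}
For $k\ge1$ put $R_k=2^{2^{4^k}}$ and $q_k=2^{-k}R_k$, and define
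\[
m_p=\min_kR_k\max\{1,(p/q_k)^2\},\qquad r_p=\min\{k:p\le q_k\}.
\]
The sequence $m_p$ is nondecreasing and $\sum_p1/m_p\le\sum_k2q_k/R_k=2$. In particular $M(t)\le2t$. From $m_{2p}\le4m_p$ we get $M_{2p}\le16^pM_p^2$, and hence $(M.2)$. For $k\ge2$ and $t<R_k$, at most $(R_{k-1}t)^{1/2}$ of the $m_p$ are $\le t$. Also $m_p\le R_k$ and $r_p\le k$ for $p\le q_k$. Therefore
\begin{equation}\label{jump}
M(R_k)\le2(R_{k-1}R_k)^{1/2}\le2R_k^{3/4},\qquad M(3R_k)\ge q_k,\qquad N(3kR_k)\ge q_k.
\end{equation}

Suppose such an identity holds, with $u$ and $\psi$ supported in $[-b,b]$. Then $P\hat u=1+\hat\psi$. Choosing $h$ according to $P$ (according to $\psi$), we have
\[
|P(z)|\le Ce^{M(h|z|/5)},\quad|\hat\psi(z)|\le Ce^{b|\Im z|-M(h|z|)},\quad|\hat u(z)|\le Ce^{b|\Im z|-N(|z|)}.
\]
Let $k$ be large; the constants below do not depend on it. Put $\rho=q_k/(16b)$ and $x_j=4R_k/h+j\rho$. Let $J$ be the least index with $x_J\ge3kR_k$, so that $J=O(k2^k)$.

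On the discs $|z-x_j|\le8\rho$, $0\le j\le J$, we have $h|z|\ge3R_k$, and so $|\hat\psi|\le Ce^{-q_k/2}\le1/2$. Hence $P$ has no zeros there, and $v=\ln|P|$ satisfies $v(x_j)\ge N(x_j)-C\ge-C$. Moreover $v\le CkR_k$ on all these discs. On the first one $h|z|\le5R_k$, so $v\le CR_k^{3/4}$ there by \eqref{jump}.

Put $G=\rho P'/P$. By the Borel--Carath\'eodory inequality there is $L=O(kR_k)$ such that $|G|\le L$ for $|z-x_j|\le4\rho$, and $|G|\le LR_k^{-1/4}$ for $|z-x_0|\le\rho$. The disc $|z-x_{j+1}|\le\rho$ lies in $|z-x_j|\le2\rho$. So the three circles theorem gives, by induction, $|G|\le LR_k^{-2^{-j-2}}$ for $|z-x_j|\le\rho$. Integrating along the real axis, we find
\[
v(x_J)-v(x_0)\le JLR_k^{-2^{-J-2}}\le Ck^24^kq_k\,2^{-2^{4^k-J-2}}=o(q_k).
\]
This is impossible, since $v(x_J)\ge q_k-C$ by \eqref{jump}, while $v(x_0)\le CR_k^{3/4}=o(q_k)$.
\end{proof}

\section{Convolution of ultradistributions}\label{convolution}

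\subsection{Criteria for convolvability}

Write $\varphi^\Delta(x,y)=\varphi(x+y)$. We use Schwartz's definition, as in \cite{PB,PPV}: the convolution of $S,T\in X'(\RR^d)$ \emph{exists} if $(S\otimes T)\varphi^\Delta\in\DD'^*_{L^1}(\RR^{2d})$ for all $\varphi\in X(\RR^d)$. It is then given by
\[
\langle S*T,\varphi\rangle=\langle(S\otimes T)\varphi^\Delta,1\rangle=\lim_{k\to\infty}\langle S\otimes T,(\kappa_k\otimes\kappa_k)\varphi^\Delta\rangle,
\]
and it belongs to $X'(\RR^d)$ by the Banach--Steinhaus theorem. The result to be improved reads as follows.

\begin{te}[{\cite[Thm.~8.2]{DPPV}}]
Assume $(M.1)$, $(M.2)$ and $(M.3)$, and let $S,T\in\DD'^{\{M_p\}}(\RR^d)$. The existence of $S*T$ is equivalent to the integrability of all $(\varphi*\check S)T$, and also to that of all $(\varphi*\check T)S$, where $\varphi\in\DD^{\{M_p\}}(\RR^d)$.
\end{te}

Case (D) of the next theorem replaces $(M.3)$ by $(M.3)'$. Condition $(v)$ involves only one window $\gamma$, which may be chosen freely.

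\begin{te}\label{main}
Let $X$ be as in {\rm(D)} or {\rm(S)}, of Beurling or Roumieu type. For $S,T\in X'(\RR^d)$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $S*T$ exists;
\item[$(ii)$] $(\varphi*\check S)T\in\DD'^*_{L^1}$ for all $\varphi\in X(\RR^d)$;
\item[$(iii)$] $(\varphi*\check T)S\in\DD'^*_{L^1}$ for all $\varphi\in X(\RR^d)$;
\item[$(iv)$] $(\varphi*\check S)(\psi*T)\in L^1$ for all $\varphi,\psi\in X(\RR^d)$;
\item[$(v)$] for every localized $a$, the function $\sup_za(z)W_{S,T}(z,\cdot,\cdot)$ is moderate on $\RR^{2d}$, where
\[
W_{S,T}(z,\xi,\eta)=\int|\langle S,\gamma_{x,\xi}\rangle\langle T,\gamma_{z-x,\eta}\rangle|\,dx.
\]
\end{itemize}
\end{te}

\begin{proof}
For $\varphi,\chi\in X(\RR^d)$ the function $\varphi(x+y)\chi(y)$ lies in $X(\RR^{2d})$, and
\begin{equation}\label{product}
\langle(\varphi*\check S)T,\chi\rangle=\langle S\otimes T,\varphi(x+y)\chi(y)\rangle.
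\end{equation}

$(i)\Rightarrow(ii)$. Fix $\varphi$. By Proposition \ref{intprop} there are $N\in\fN$ and $C>0$ such that, for all $k$ and $\chi$,
\[
|\langle S\otimes T,\kappa_k(x)\varphi(x+y)\chi(y)\rangle|\le C\|\kappa_k\otimes\chi\|_N\le C\|\kappa\|_N\|\chi\|_N.
\]
As $k\to\infty$, the pairing on the left tends to \eqref{product}. This is dominated convergence in \eqref{inv}; the majorant comes from \eqref{stft}, with $\chi_1=\kappa_k\otimes1$, and from \eqref{pairing}. Hence $(\varphi*\check S)T$ satisfies $(c)$ of Proposition \ref{intprop}.

$(ii)\Rightarrow(iv)$. Define $F_u\in X'(\RR^{2d})$, $u\in\RR^d$, by $\langle F_u,\Phi\rangle=\langle S\otimes T,\Phi(x+y,u-y)\rangle$. By \eqref{product},
\[
\langle F_u,\varphi\otimes\psi\rangle=\big(\psi*((\varphi*\check S)T)\big)(u),
\]
which is integrable in $u$ by Proposition \ref{intprop}. By Lemma \ref{family}, $\langle F_u,\Phi\rangle$ is integrable for every $\Phi\in X(\RR^{2d})$. For $\Phi(s,t)=\varphi(s+t)\psi(t)$ it equals
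\[
\langle S\otimes T,\varphi(x+u)\psi(u-y)\rangle=(\varphi*\check S)(u)\,(\psi*T)(u).
\]

$(iv)\Rightarrow(v)$. This time let $\langle F_u,\Phi\rangle=\langle S\otimes T,\Phi(x-u,y+u)\rangle$. Then $\langle F_u,\varphi\otimes\psi\rangle=(\varphi*\check S)(-u)(\check\psi*T)(-u)$ is integrable, so the function $W$ of Lemma \ref{family} is admissible. Now $W((0,z),(\xi,\eta))=W_{S,T}(z,\xi,\eta)$, and $\mathbf 1_{[-1,1]^d}\otimes a$ is localized on $\RR^{2d}$. This gives $(v)$.

$(v)\Rightarrow(i)$. Fix $\varphi$ and put $a=a_\varphi*\check a_\gamma*\check a_\gamma$. Since $|\varphi^\Delta|_N(s,t)=|\varphi|_N(s+t)$, the estimates \eqref{stft} and \eqref{envelope} give
\[
|V(\chi\varphi^\Delta)((x,y),(\xi,\eta))|\le C_N\|\chi\|_N\,a(x+y)\,e^{-N(|(\xi,\eta)|/3)}
\]
for all $N\in\fN$ and $\chi\in X(\RR^{2d})$. By \eqref{inv},
\[
|\langle(S\otimes T)\varphi^\Delta,\chi\rangle|\le C_N\|\chi\|_N\iiint a(z)W_{S,T}(z,\xi,\eta)e^{-N(|(\xi,\eta)|/3)}\,dz\,d\xi\,d\eta.
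\]
The integral is finite for a suitable $N$, by $(v)$ applied to $(1+|z|)^{d+1}a(z)$ and by \eqref{decay}. Proposition \ref{intprop} yields $(i)$.

Finally, \eqref{inv} shows that the order of iteration in the definition of $S\otimes T$ is immaterial. So $(i)$ is symmetric in $S$ and $T$, and it is also equivalent to $(iii)$.
\end{proof}

\begin{re}
The sequences with $m_p=p\ln^s(p+2)$, $s>1$, fall under (D) but violate $(M.3)$. The Roumieu space with $M_p=A_p=p!^{1/2}$ falls under (S) but violates the hypothesis $p!\subset A_p$ of \cite{PPV}.
\end{re}

\subsection{Structure of convolvable pairs of Roumieu ultradistributions}

We now combine condition $(v)$ with the two-term parametrix. The restriction to the Roumieu case comes from the second part of Lemma \ref{diag}.

\begin{te}\label{structure}
Let the weight sequence $M_p$ satisfy $(M.2)$ and $(M.3)'$, and let $S,T\in\DD'^{\{M_p\}}(\RR^d)$. Then $S*T$ exists if and only if there are ultradifferential operators $P_0(D),P_1(D)$ of class $\{M_p\}$ and continuous functions $f_0,f_1,g_0,g_1$ such that
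\begin{equation}\label{rep}
S=P_0(D)f_0+P_1(D)f_1,\qquad T=P_0(D)g_0+P_1(D)g_1,
\end{equation}
and $|f_i|*|g_j|$ is locally bounded for $i,j\in\{0,1\}$. For every such representation,
\begin{equation}\label{formula}
S*T=\sum_{i,j=0}^1P_i(D)P_j(D)(f_i*g_j).
\end{equation}
Given $\varepsilon>0$, the $f_i$ and the $g_j$ can be chosen with supports within distance $\varepsilon$ of $\supp S$ and $\supp T$, respectively.
\end{te}

\begin{proof}
Suppose that $S*T$ exists. Choose the window $\gamma$ with support in $[-\varepsilon,\varepsilon]^d$ and equal to a constant $c\neq0$ on $[-\varepsilon/2,\varepsilon/2]^d$. By Theorem \ref{main} and Lemma \ref{inversion}, the functions
\[
\sup_{|z|\le k}\big(W_{S,T}(z,\xi,\eta)+|\langle S,\gamma_{z,\xi}\rangle|+|\langle T,\gamma_{z,\eta}\rangle|\big),\qquad k=1,2,\dots,
\]
are moderate in $(\xi,\eta)$. Lemma \ref{diag} gives a single $N\in\fN$ such that, for all $k$ and $|z|\le k$,
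\begin{equation}\label{oneN}
W_{S,T}(z,\xi,\eta)\le C_ke^{N(|\xi|)+N(|\eta|)},\qquad|\langle S,\gamma_{z,\xi}\rangle|+|\langle T,\gamma_{z,\xi}\rangle|\le C_ke^{N(|\xi|)}.
\end{equation}
Take $P_j$ and $u_j$ from Theorem \ref{twoterm}, for this $N$ and for $\varepsilon/2$. Then $\hat u_je^{N(|\cdot|)}\in L^1$. Define
\[
f_j(x)=\frac{1}{c(2\pi)^d}\int\hat u_j(\xi)\langle S,\gamma_{x,\xi}\rangle\,d\xi,\qquad g_j(x)=\frac{1}{c(2\pi)^d}\int\hat u_j(\xi)\langle T,\gamma_{x,\xi}\rangle\,d\xi.
\]
These functions are continuous by \eqref{oneN}, and their supports are as required. By Tonelli's theorem,
\[
(|f_i|*|g_j|)(z)\le C\iint|\hat u_i(\xi)\hat u_j(\eta)|\,W_{S,T}(z,\xi,\eta)\,d\xi\,d\eta,
\]
which is locally bounded by \eqref{oneN}.

To check \eqref{rep}, let $\varphi\in\DD^{\{M_p\}}(\RR^d)$. Then $S*\check\varphi\in\EE^{\{M_p\}}(\RR^d)$ and
\[
\int\varphi(x)\langle S,\gamma_{x,\xi}\rangle\,dx=\langle S,\varphi*\gamma_{0,\xi}\rangle=\int e^{i\xi\cdot t}\gamma(t)(S*\check\varphi)(t)\,dt.
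\]
Since $\gamma u_j=cu_j$, Fubini's theorem and Fourier inversion give $\int f_j\varphi=\int u_j\cdot(S*\check\varphi)$. We apply this to $P_j(-D)\varphi$ and use that $P_j$ is even. By Corollary \ref{delta},
\[
\sum_j\langle P_j(D)f_j,\varphi\rangle=\sum_j\langle P_j(D)u_j,S*\check\varphi\rangle=(S*\check\varphi)(0)=\langle S,\varphi\rangle.
\]
The same computation applies to $T$.

Conversely, suppose that \eqref{rep} holds with all $|f_i|*|g_j|$ locally bounded. For $\varphi,\psi\in\DD^{\{M_p\}}(\RR^d)$ put $\varphi_i=P_i(-D)\varphi$ and $\psi_j=P_j(D)\psi$. Then
\[
(\varphi*\check S)(u)(\psi*T)(u)=\sum_{i,j}\iint f_i(x)g_j(y)\varphi_i(x+u)\psi_j(u-y)\,dx\,dy.
\]
The integral over $(x,y,u)$ of the absolute value of the $(i,j)$ integrand equals $\int(|f_i|*|g_j|)(|\varphi_i|*|\check\psi_j|)$, which is finite. So $(iv)$ of Theorem \ref{main} holds and $S*T$ exists. Fubini's theorem also gives
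\begin{equation}\label{chev}
\int(\varphi*\check S)(\psi*T)=\Big\langle\sum_{i,j}P_i(D)P_j(D)(f_i*g_j),\varphi*\check\psi\Big\rangle.
\end{equation}

It remains to identify the left-hand side of \eqref{chev}. Choose $\theta\in\DD^{\{M_p\}}(\RR^d)$ equal to $1$ on $\supp\varphi-\supp\psi$, and consider the test functions
\[
\Phi_k(x,y)=\int\kappa_k(u)\varphi(x+u)\psi(u-y)\,du,\qquad\Psi_k=(\kappa_k\otimes\kappa_k)(\varphi*\check\psi)^\Delta.
\]
Both sequences are bounded in every norm $\|\cdot\|_N$, $N\in\fN$, converge pointwise to $(\varphi*\check\psi)^\Delta$, and are unchanged under multiplication by $\theta^\Delta$. Proposition \ref{intprop}, applied to $(S\otimes T)\theta^\Delta$, gives
\[
\int(\varphi*\check S)(\psi*T)=\lim_k\langle S\otimes T,\Phi_k\rangle=\lim_k\langle S\otimes T,\Psi_k\rangle=\langle S*T,\varphi*\check\psi\rangle.
\]
Letting $\psi$ run through a $\delta$-sequence in \eqref{chev}, we obtain \eqref{formula}.
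\end{proof}

\begin{re}
With the support condition, one term in \eqref{rep} would not suffice. If $\delta=P(D)f$ with $f$ continuous and compactly supported, then $\hat f$ is an entire function of exponential type without zeros. It is then the exponential of an affine function, which contradicts the Riemann--Lebesgue lemma.
\end{re}

\subsection{Necessity of the condition $(M.2)$}

If $(M.3)'$ fails, then $\DD^*(\RR^d)=\{0\}$ by the Denjoy--Carleman theorem. We finish by showing that the only other hypothesis in case (D) cannot be weakened. The spaces $\DD^*$ and $\DD'^*_{L^1}$ are defined without $(M.2)$ exactly as before, and conditions $(i)$--$(iii)$ of Theorem \ref{main} remain meaningful when $S$ and $T$ are Schwartz distributions.

\begin{te}\label{necessity}
Let $M_p$ be a weight sequence that satisfies $(M.3)'$ but not $(M.2)$. There is $S\in\DD'(\RR^d)$ such that, for $T=1$, condition $(ii)$ of Theorem \ref{main} holds with $X=\DD^*$, while $(i)$ and $(iii)$ fail.
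\end{te}

\begin{proof}
Since $M_{p+q}^2\le M_{2p}M_{2q}$, the failure of $(M.2)$ gives integers $1\le p_1<p_2<\cdots$ with $M_{2p_k}\ge k^{2p_k}M_{p_k}^2$. Let $e_1$ be the first coordinate vector, and put
\[
c_k=\frac{k^{p_k}}{M_{2p_k}},\qquad S=\sum_{k\geq1}c_k\,\partial_1^{2p_k}\delta_{ke_1}.
\]
Define $N\in\fN$ by $r_p=1$ (by $r_p=\min\{\sqrt k:p\le p_k\}$), so that $N_{p_k}\le k^{p_k/2}M_{p_k}$. If $\varphi\in\DD^*$, then $\|\partial_1^p\varphi\|_{L^1}\le CL^pM_p$ for some $C,L>0$. Integrating by parts $p_k$ times in the $k$th term, we get for $\chi\in\DD^*$
\[
|\langle\varphi*\check S,\chi\rangle|\le\sum_kc_k\|\partial_1^{p_k}\varphi\|_{L^1}\|\partial_1^{p_k}\chi\|_{L^\infty}\le C\|\chi\|_N\sum_k\Big(\frac{L}{\sqrt k}\Big)^{p_k}.
\]
The series converges and $\|\cdot\|_N$ is continuous on $\BB^*$, so $(ii)$ holds.

Next choose $\varphi,\theta,\rho\in\DD^*$ such that $\int\varphi=1$, the function $\theta$ equals $1$ near $0$ and is supported in $[-1/2,1/2]^d$, and $\rho=1$ on $\supp\varphi-\supp\theta$. For $t>0$ put $\chi_{k,t}(x)=e^{it(x_1-k)}\theta(x-ke_1)$. Then
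\[
\big\langle(S\otimes T)\varphi^\Delta,\chi_{k,t}\otimes\rho(\cdot+ke_1)\big\rangle=\langle(\varphi*\check T)S,\chi_{k,t}\rangle=\langle S,\chi_{k,t}\rangle=(-1)^{p_k}c_kt^{2p_k}.
\]
Suppose that $(i)$ or $(iii)$ holds. An integrable ultradistribution is bounded by a multiple of $\sigma_h$ for some $h$ (for every $h$). So we can fix $h$, with $\sigma_{2h}(\theta)$ and $\sigma_h(\rho)$ finite, such that
\[
c_kt^{2p_k}\le C\sigma_h(\chi_{k,t})\le C'e^{M(2ht)}\quad\text{for all }k\text{ and }t.
\]
The second inequality is \eqref{atom} for the window $\theta$, which uses only $(M.1)$. Take $2ht=m_{2p_k}$. Since $e^{M(m_p)}=m_p^p/M_p$, we obtain $k^{p_k}\le C'(4h^2)^{p_k}$ for all $k$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov, E. Doubtsov, \emph{Moduli of holomorphic functions and logarithmically convex radial weights}, Bull. Lond. Math. Soc. 47 (2015), 519--532.

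\bibitem{Braun} R. W. Braun, \emph{An extension of Komatsu's second structure theorem for ultradistributions}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 40 (1993), 411--417.

\bibitem{DK} A. Debrouwere, T. Kalmes, \emph{Boundary values of zero solutions of hypoelliptic differential operators in ultradistribution spaces}, arXiv:2010.11111.

\bibitem{DNV} A. Debrouwere, L. Neyt, J. Vindas, \emph{On the space of ultradistributions vanishing at infinity}, arXiv:1907.04205.

\bibitem{DV} A. Debrouwere, J. Vindas, \emph{On weighted inductive limits of spaces of ultradifferentiable functions and their duals}, Math. Nachr. 292 (2019), 573--602; arXiv:1710.03731.

\bibitem{DPPV} P. Dimovski, S. Pilipovi\'c, B. Prangoski, J. Vindas, \emph{Convolution of ultradistributions and ultradistribution spaces associated to translation-invariant Banach spaces}, Kyoto J. Math. 56 (2016), 401--440; arXiv:1409.4249.

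\bibitem{KKP} A. Kami\'nski, D. Kova\v{c}evi\'c, S. Pilipovi\'c, \emph{The equivalence of various definitions of the convolution of ultradistributions}, Trudy Mat. Inst. Steklov. 203 (1994), 307--322.

\bibitem{K1} H. Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 25--105.

\bibitem{K3} H. Komatsu, \emph{Ultradistributions, III. Vector valued ultradistributions and the theory of kernels}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 653--717.

\bibitem{K4} H. Komatsu, \emph{Microlocal analysis in Gevrey classes and in complex domains}, in: Microlocal Analysis and Applications, Lecture Notes in Math. 1495, Springer, 1991, 161--236.

\bibitem{MK} S. Mincheva-Kami\'nska, \emph{Convolution of Roumieu ultradistributions in sequential approach}, arXiv:1911.00503.

\bibitem{Neyt} L. Neyt, \emph{Topological properties and asymptotic behavior of generalized functions}, Ph.D. thesis, Ghent University, 2020.

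\bibitem{PB} S. Pilipovi\'c, B. Prangoski, \emph{Equivalence of several definitions of convolution of Roumieu ultradistributions}, arXiv:1303.5558.

\bibitem{PPV} S. Pilipovi\'c, B. Prangoski, J. Vindas, \emph{On quasianalytic classes of Gelfand--Shilov type. Parametrix and convolution}, J. Math. Pures Appl. 116 (2018), 174--210; arXiv:1507.08331.

\bibitem{Sh} R. Shiraishi, \emph{On the definition of convolutions for distributions}, J. Sci. Hiroshima Univ. Ser. A 23 (1959), 19--32.

\end{thebibliography}

\end{document}
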